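# The smallest-perimeter k-enclosing rectangle in truly subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Har-Peled find the axis-parallel rectangle of smallest perimeter or area enclosing $k$ of $n$ points in $O(n^2\log n)$ time. We improve both cases. Our main result is the first truly subquadratic algorithm for perimeter. It comes from a deterministic reduction to $(\min,+)$-convolution, which is now known to be truly subquadratic. Such a reduction was previously known only when one side of the rectangle lies on a given line. For area we obtain $O(n^2\log^{2/3}n)$ time for integer coordinates and $O(n^2\log n/\log\log n)$ expected time for real coordinates.

## 1. Introduction

Given a set $P$ of $n$ points in the plane and $2\le k\le n$, we seek a closed axis-parallel rectangle of minimum perimeter, or minimum area, that contains at least $k$ points. The notation $\tilde O$ hides polylogarithmic factors.

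### Previous results

Early algorithms for perimeter are due to Aggarwal et al. [1], Eppstein and Erickson [11], and Datta et al. [10]. Kaplan, Roy and Sharir [16] solved both versions in $O(n^{5/2}\log^2n)$ time. The best bounds we know of are those of Chan and Har-Peled [6]:

- $O(n^2\log n)$ for perimeter and for area;
- $O(n\log n+nk\log k)$ for perimeter.

They also reduced $(\min,+)$-convolution to both problems, as evidence that the exponent 2 is optimal.

In 2026, Alman and Vassilevska Williams [3] refuted the APSP and 3SUM hypotheses, and with them the $(\min,+)$-convolution hypothesis. See [5, 7] for subsequent algorithms and [12] for subsequent work on geometric hardness.

This removes the lower bound of [6], but it does not give a faster rectangle algorithm. The converse reduction in [6] applies only to rectangles whose bottom side lies on a fixed line. The general algorithm of [6] computes an answer for each of the $\Theta(n^2)$ choices of top and bottom side, so it is inherently at least quadratic.

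### New results

In *$(\min,+)$-convolution* we are given $u_0,\dots,u_{m-1}$ and $v_0,\dots,v_{m-1}$. For every $c$ we must find a pair $(i,j)$ with $i+j=c$ that minimizes $u_i+v_j$.

**Theorem 1.** Suppose $(\min,+)$-convolution can be solved in $O(m^{2-\varepsilon})$ time, where $0<\varepsilon\le1$. Then a smallest-perimeter $k$-enclosing rectangle can be found in time
$$\tilde O\big(n^{2-\varepsilon/(6+11\varepsilon)}\big).$$
The reduction is deterministic. It holds for real inputs accessed by additions, subtractions and comparisons, and for polynomially bounded integers on the word RAM.

**Corollary 2.** For every $k$, the perimeter problem can be solved within the following bounds.

| Coordinates | Algorithm | Time |
|---|---|---|
| real | deterministic | $O(n^{1.99998})$ |
| real | Las Vegas | $O(n^{1.99984})$ expected |
| integers bounded by $n^{O(1)}$ | Monte Carlo | $O(n^{1.994})$ |

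The two real bounds improve to $O(n\log n+nk^{0.99998})$ and $O(n\log n+nk^{0.99984})$, respectively.

**Theorem 3.** A smallest-area $k$-enclosing rectangle can be found

- (a) in $O(n^2\log^{2/3}n)$ deterministic time, for integer coordinates that fit in a machine word;
- (b) in $O(n^2\log n/\log\log n)$ expected time, for real coordinates, on a real RAM with the usual operations on $\Theta(\log n)$-bit words.

We do not obtain a subquadratic bound for area.

### Idea of Theorem 1

We generate $n^{2-\Omega(1)}$ candidate corners, two of which are opposite corners of an optimal rectangle. A Monge property lets us find the best pair in time nearly linear in the number of candidates.

Within a small grid cell, a convolution reduces the possible top-left corners to a short list, provided we know which nearby points count. That depends on the unknown bottom-right corner. The key step, Lemma 6, shows that on average few points are affected by this uncertainty. The exception is a corner in an unusually dense cell, and we handle that case by using the other diagonal or by enumeration.

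## 2. Tools

We use the following known results.

- **T1.** A range tree counts the points in a query rectangle in $\tilde O(1)$ time, after $\tilde O(n)$ preprocessing.
- **T2** [13]. For multisets $X,Y$ of at most $M$ numbers, the element of a given rank in $X+Y$ can be found in $\tilde O(M)$ time.
- **T3** [4]. A $(\min,+)$-convolution of length $m$ reduces to $O(\sqrt m)$ $(\min,+)$-products of matrices of order $O(\sqrt m)$.
- **T4.** The real $(\min,+)$-product of order $M$ takes $O(M^{2.998})$ expected time [3] and $\tilde O(M^{2.9997})$ deterministic time [7]. Both algorithms only add, subtract and compare reals.
- **T5.** For polynomially bounded integers, an $O(m^{2-\gamma})$ algorithm for 3SUM gives an $\tilde O(m^{2-\gamma/2})$ algorithm for $(\min,+)$-convolution [9]. There is a Monte Carlo 3SUM algorithm with $\gamma=0.079$ [5].
- **T6** ([10, 11]; see [6, §2.1]). In $O(n\log n)$ time, the perimeter problem reduces to $O(n/k)$ instances of size $O(k)$.
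- **T7** [15]. One can sort $M$ word-size integers deterministically in $O(M\log\log M)$ time.
- **T8** [14]. Given $f$ subsets of a totally ordered $e$-element set, a polynomial-time Las Vegas algorithm finds the minimum of every subset with $O(e+f)$ expected comparisons.

A convolution algorithm that returns only the minimum values also yields minimizing pairs. Replace $u_i$ by $u_i+i\eta$ for an infinitesimal $\eta$. For reals, this is simulated by lexicographically ordered pairs. For integers, it is simulated by scaling.

Corollary 2 follows from Theorem 1 and T3–T6, with $\varepsilon=0.00014$, $0.001$ and $0.039$ in the three rows. Monte Carlo calls are repeated $O(\log n)$ times.

## 3. Anchored rectangles and opposite corners

Add $2i\eta$ to both coordinates of the $i$th point. For integer inputs, multiply the coordinates by $8n$ and add $2i$ instead. A $k$-subset whose bounding box is optimal after this change was also optimal before.

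We may therefore assume that all $x$-coordinates are distinct and all $y$-coordinates are distinct, with room for a line between consecutive ones. An optimal rectangle then contains exactly $k$ points and has a point on each side.

Put $\delta=\varepsilon/(6+11\varepsilon)$. Sections 3–5 prove the following.

**Proposition 4.** Suppose no point lies on a coordinate axis. In $\tilde O(n^{2-\delta})$ time we can return either a $k$-enclosing rectangle or nothing. If some optimal rectangle contains the origin, we return an optimal rectangle.

*Proof of Theorem 1 from Proposition 4.* Split the points by a vertical median line and recurse on both halves. Rectangles crossing this line are handled by a second recursion. It splits the current set by a horizontal median line, applies Proposition 4 with the origin at the crossing of the two lines, and recurses above and below.

Sets of at most $\sqrt n$ points are solved by [6], in $\tilde O(n^{3/2})$ total time. This cutoff keeps integer coordinates polynomially bounded in the size of every call. Sets of fewer than $k$ points are ignored.

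A fixed optimal $k$-subset stays together until it reaches a base case or a call whose origin lies in its bounding box. So the best rectangle returned is optimal. The calls cost
$$\sum_{i,j\ge0}2^{i+j}\,\tilde O\big((n/2^{i+j})^{2-\delta}\big)=\tilde O(n^{2-\delta}).\qquad\blacksquare$$

Write a rectangle containing the origin as $[-l,r]\times[-b,t]$, with $l,t,r,b\ge0$. Call $p=(l,t)$ its *NW corner* and $q=(r,b)$ its *SE corner*. Put $|p|=l+t$ and $|q|=r+b$, so the semiperimeter is $|p|+|q|$. Let $N(p,q)$ be the number of points in the rectangle.

Order corners by northeast movement:
$$(l,t)\preceq(l',t')\iff l'\le l,\ t'\ge t;\qquad (r,b)\preceq(r',b')\iff r'\ge r,\ b'\le b.$$
If $p\preceq p'$ and $q\preceq q'$, then
$$N(p',q')-N(p,q')\ \ge\ N(p',q)-N(p,q).\tag{1}$$
Indeed, counting quadrant by quadrant shows that the left side minus the right side is the number of points in
$$\big((r,r']\times(t,t']\big)\ \cup\ \big([-l,-l')\times[-b,-b')\big).$$

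The next lemma uses matrix searching between two staircases, an idea familiar from largest-empty-rectangle algorithms [2].

**Lemma 5.** Let $\mathcal A$ be a set of NW corners and $\mathcal B$ a set of SE corners, of total size $M\le n^{O(1)}$. In $\tilde O(n+M)$ time we can minimize $|p|+|q|$ over all $p\in\mathcal A$, $q\in\mathcal B$ with $N(p,q)\ge k$, or report that there is no such pair.

*Proof.* By T2 we can binary search over the sums $|p|+|q|$. It therefore suffices to maximize $N(p,q)$ subject to $|p|+|q|\le w$, for a given $w$.

Sort $\mathcal A$ by $|p|$. The corners allowed for a given $q$ form a prefix, which is a union of $O(\log M)$ dyadic ranges. For each dyadic range $\mathcal A'$, let $\mathcal B'$ be the set of corners $q$ that use it. The products $\mathcal A'\times\mathcal B'$ cover exactly the allowed pairs, and $\sum(|\mathcal A'|+|\mathcal B'|)=O(M\log M)$.

The count $N$ is nondecreasing in each of $l,t,r,b$. So we may keep only the coordinatewise maximal elements of $\mathcal A'$ and of $\mathcal B'$. These form two $\preceq$-chains.

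By (1), in the resulting matrix $N(p,q)$ the position of the leftmost row maximum is nondecreasing from row to row. Scanning the middle row and recursing on both halves finds all row maxima with $O((|\mathcal A'|+|\mathcal B'|)\log M)$ range-counting queries. ∎

All definitions and statements below also apply after reflecting in an axis or exchanging the axes. In particular, Lemma 5 applies to NE and SW corners.

## 4. The grid and the key lemma

### Parameters

Set
$$m=\lceil n^{1/(6+11\varepsilon)}\rceil,\quad D=\lceil m^\varepsilon\rceil,\quad z=mD,\quad \kappa=zD,\quad s=\kappa^2,\quad g=\lceil n/s\rceil.$$
Then $D=\Theta(n^\delta)$, $n=\Theta(z^6D^5)$ and $g=\Theta(z^4D^3)$. Consequently
$$g^3=O(n^2/D),\qquad g\,(z\kappa)^2s^2=O(n^2/D).\tag{2}$$
Our target running time is $\tilde O(n^2/D)$.

### Intervals and blocks

The *left values* are the numbers $-x$ for points $(x,y)\in P$ with $x<0$. Right, top and bottom values are defined likewise. If some side has no values, no optimal rectangle contains the origin, and we return nothing.

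For each side, the *grid values* are $0$, every $s$th value in increasing order, and the largest value. Consecutive grid values $a<a'$ bound a *fine interval* $(a,a']$, whose *base* is $a$. Each side has at most $g$ fine intervals.

Merge these, $\kappa$ at a time, into *coarse intervals*; the last group may be smaller. Let $\hat I$ be the coarse interval containing the fine interval $I$.

For an interval $I$ of any side, let $P_I$ be the set of points whose value for that side lies in $I$. Thus $|P_I|\le s$ for fine intervals and $|P_I|\le\kappa s$ for coarse ones.

A *block* is a pair of fine intervals belonging to adjacent sides.

### A budget

Apply Lemma 5 to the $O(g^2)$ grid corners. This gives the smallest semiperimeter $\lambda$ of a $k$-enclosing rectangle for which $l,t,r,b$ are all grid values. Clearly $\lambda$ is at least the optimal semiperimeter. Moreover, for arbitrary corners $p,q$,
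$$|p|+|q|\le\lambda\quad\Longrightarrow\quad N(p,q)\le k+4s.\tag{3}$$

To see this, lower each positive number among $l,t,r,b$ to the largest grid value strictly below it. This loses at most $4s$ points. The result has semiperimeter less than $\lambda$, so it contains fewer than $k$ points.

### Viable intervals and cores

Consider an NW block $(L,T)$ with $L=(l_0,l_1]$ and $T=(t_0,t_1]$. Its *base corner* is $p=(l_0,t_0)$.

Let $R$ be a fine right interval with base $r$, and put $b=\lambda-|p|-r$. Call $R$ *viable* for $(L,T)$, with *response* $(r,b)$, if $b\ge0$ and:

- **(V1)** $N(p,(r,b))\ge k-3s$;
- **(V2)** at least $s/D$ points of $P_L$ have their $y$-coordinate in $[-b,t_1]$.

By T1 and (2), all viability tests together take $\tilde O(n^2/D)$ time.

If the block has a viable interval, the coarse intervals containing its first and last viable intervals are its *ends*. The union of the coarse intervals strictly between the ends is its *core*. If it has no viable interval, it has no ends and its core is empty.

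**Lemma 6.** For every coarse right interval $C$,
$$\sum_{(L,T):\ C\subseteq\operatorname{core}(L,T)}|P_C\cap P_T|=O(nD).$$

*Proof.* Write $C=(c,c']$. Identify each block in the sum with its base corner $p$, and put
$$b(p)=\lambda-|p|-c'.$$

Let $q^-=(r^-,b^-)$ and $q^+=(r^+,b^+)$ be the responses of its first and last viable intervals. We have $r^-\le c<c'\le r^+$ and $|q^\pm|=\lambda-|p|$. Hence $0\le b^+\le b(p)\le b^-$, and
$$q^-\preceq(c,b(p))\preceq(c',b(p))\preceq q^+.\tag{4}$$

*Step 1: no cheaper corner is much better than $p$.* We claim that, for $x\in\{c,c'\}$ and every NW corner $p'$ with $|p'|\le|p|$,
$$N(p',(x,b(p)))\le N(p,(x,b(p)))+7s.\tag{5}$$

Let $\Delta(q)=N(p',q)-N(p,q)$. By (3) and (V1), both $\Delta(q^-)$ and $\Delta(q^+)$ are at most $7s$. There are three cases.

- If $p\preceq p'$, then by (1) $\Delta$ is nondecreasing along (4). So (5) follows from the bound at $q^+$.
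- If $p'\preceq p$, then $\Delta$ is nonincreasing along (4). So (5) follows from the bound at $q^-$.
- Otherwise, since $|p'|\le|p|$, both coordinates of $p'$ are smaller than those of $p$. Then $\Delta\le0$.

*Step 2: three almost monotone quantities.* Let $e(p)$ be the number of points strictly below the line $y=-b(p)$. For $x\in\{c,c'\}$, put
$$f_x(p)=N(p,(x,b(p)))+e(p).$$
All three of $e,f_c,f_{c'}$ take values in $[0,n]$.

Let $p',p$ be blocks in the sum with $|p'|\le|p|$. Then $b(p')\ge b(p)$, so $e(p')\le e(p)$. Moving the bottom side from $b(p')$ to $b(p)$ loses at most $e(p)-e(p')$ points. With (5), this gives
$$f_x(p')\le N(p',(x,b(p)))+e(p)\le f_x(p)+7s.$$

Partition the blocks into $O(n/s)$ *groups* according to the value of
$$\big\lfloor (e(p)+f_c(p)+f_{c'}(p))/s\big\rfloor.$$
Take $p',p$ in one group with $|p'|\le|p|$. The changes in $e,f_c,f_{c'}$ from $p'$ to $p$ are at least $0,-7s,-7s$ respectively, and their sum is less than $s$. So each of the three quantities varies by at most $15s$ within a group.

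*Step 3: each group contributes $O(sD)$.* Fix a group, and let $\bar b$ be the largest $b(p)$ in it. For each member $p$, at most $15s$ points satisfy $-\bar b\le y<-b(p)$, by the bound on the variation of $e$. Thus $N(p,(x,\bar b))$ is within $15s$ of $f_x(p)-e(p)$. Therefore
$$N(p,(c,\bar b))\text{ and }N(p,(c',\bar b))\text{ each vary by }O(s)\text{ over the group.}\tag{6}$$

For $p=(l_0,t_0)$, the difference of these two counts is the number of points of $P_C$ with $-\bar b\le y\le t_0$. By (6), only $O(s)$ points of $P_C$ have $y$-coordinate between the smallest and largest $t_0$ in the group. The highest top interval accounts for at most $s$ more. Hence, summing over the distinct top intervals that occur in the group,
$$\sum_T|P_C\cap P_T|=O(s).\tag{7}$$

Now fix one such $T=(t_0,t_1]$, and list the blocks $(L,T)$ of the group by increasing $l_0$. The quantity $N((l_0,t_1),(c,\bar b))$ is within $s$ of $N(p,(c,\bar b))$. By (6), it varies by $O(s)$ along the list.

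Apply (V2) to the last viable interval of each block. Since $b^+\le b(p)\le\bar b$, each $P_L$ has at least $s/D$ points with $y\in[-\bar b,t_1]$. So the same quantity increases by at least $s/D$ at every step of the list. The list therefore has $O(D)$ members.

With (7), the group contributes $O(sD)$. There are $O(n/s)$ groups, which proves the lemma. ∎

By symmetry, an NW block also has viable bottom intervals, bottom ends and a bottom core. Lemma 6 holds for these with $P_L$ in place of $P_T$.

## 5. The algorithm

We generate candidate corners of all four types by three rules, each applied in every orientation. We then apply Lemma 5 to the NW and SE candidates, and again to the NE and SW candidates, and return the better result.

Each rule will take $\tilde O(n^2/D)$ time. This also bounds the number of candidates, and hence the total running time.

### Rule 1: low values

For each fine left interval $L$, take the $s/D$ points of $P_L$ nearest to the $x$-axis from above and the $s/D$ nearest from below. If there are fewer, take them all. Call their left values *low*. Define low values for the other sides symmetrically.

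**Output every corner formed by two values of which at least one is low.**

Each side has $O(gs/D)=O(n/D)$ low values, so this rule costs $O(n^2/D)$.

### Rule 2: two adjacent heavy blocks

Call a block $(I,J)$ *heavy* if
$$|P_{\hat I}\cap P_J|>s/z\quad\text{or}\quad|P_I\cap P_{\hat J}|>s/z.$$
Otherwise call it *light*.

Fix $J$ and an adjacent side. The first inequality holds for at most $z$ coarse intervals of that side, hence for at most $z\kappa$ fine intervals $I$. The second holds for at most $\kappa s/(s/z)=z\kappa$ intervals $I$. So there are at most $g(2z\kappa)^2$ triples $(L,T,R)$ of fine left, top and right intervals with both $(L,T)$ and $(R,T)$ heavy.

For each such triple, let $l_1,t_1,r_1$ be the upper endpoints of the intervals. For $i=k,\dots,k+3s$, let $b_i$ be the least $b\ge0$ with $N((l_1,t_1),(r_1,b))\ge i$, if there is one. It is found by binary search.

**Output all NW corners with values in $L\times T$, and all SE corners $(r,b_i)$ with $r$ a value in $R$.**

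Each triple costs $\tilde O(s^2)$. By (2), the total is $\tilde O(n^2/D)$.

### Rule 3: convolutions

The *right zones* of an NW block $(L,T)$ are its core, if nonempty, and each end $C$ with $|P_C\cap P_T|\le s/z$. Define its *bottom zones* symmetrically.

A *job* consists of a block $(L,T)$, a right zone $Z$ and a bottom zone $Z'$. Each block has at most nine jobs. The *marked points* of a job are those in
$$(P_L\cap P_T)\ \cup\ (P_Z\cap P_T)\ \cup\ (P_L\cap P_{Z'}).$$

**Lemma 7.** The number of marked points, summed over all jobs, is $O(gn/z)$.

*Proof.* The sets $P_L\cap P_T$ contribute $O(n)$, and $g=\Omega(z)$. Zones that are ends contribute $O(g^2s/z)=O(gn/z)$. There are $O(g/\kappa)$ coarse intervals, so by Lemma 6 the cores contribute $O((g/\kappa)\,nD)=O(gn/z)$. ∎

**Lemma 8.** For a job with $a$ marked points, in $O(s^2/D+ams)$ time we can compute a set $S\subseteq L\times T$ of corners with the following property. For every pair of values $p^*\in L\times T$, there is $p\in S$ with
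$$|p|\le|p^*|\qquad\text{and}\qquad N(p,q)=N(p^*,q)\ \text{ for all }q\in Z\times Z'.$$

*Proof.* Cut the sorted values in $L$ into at most $s/m$ *chunks* of at most $m$ consecutive values. Do the same for $T$. A chunk is *dirty* if one of its values belongs to a marked point. Each side has at most $a$ dirty chunks.

Consider chunks $U\subseteq L$ and $V\subseteq T$. If either is dirty, put all of $U\times V$ into $S$. This costs $O(ams)$ in total.

Suppose neither is dirty. Let $(l,t)$ range over $U\times V$ and $q=(r,b)$ over $Z\times Z'$. There are three kinds of points.

- A point whose left value is in $U$ is unmarked, so it lies in neither $P_T$ nor $P_{Z'}$. Whether its $y$-coordinate is in $[-b,t]$ is thus independent of $t$ and $b$. Its membership in the rectangle depends only on $l$.
- Symmetrically, the membership of a point whose top value is in $V$ depends only on $t$.
- The membership of any other point is independent of $(l,t)$, because chunks consist of consecutive values.

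No point is of both the first and the second kind, since it would be marked. Counting the three kinds separately gives
$$N((l,t),q)=\phi(l)+\psi(t)+\chi(q).$$

The functions $\phi$ and $\psi$ can be computed in $O(m)$ time. Each increases by 0 or 1 from one value to the next, so its image is a range of consecutive integers. For $i$ and $j$ in these images, put
$$u_i=\min\{l\in U:\phi(l)=i\},\qquad v_j=\min\{t\in V:\psi(t)=j\}.$$

Compute the $(\min,+)$-convolution of these sequences, after shifting indices and padding with large numbers. For each attainable value of $i+j$, put a minimizing corner $(u_i,v_j)$ into $S$. If $p^*=(l^*,t^*)\in U\times V$, the corner chosen for $\phi(l^*)+\psi(t^*)$ has the required properties.

The convolutions cost $O((s/m)^2m^{2-\varepsilon})=O(s^2/D)$. ∎

**Output the set $S$ of every job.**

By Lemmas 7 and 8, once the zones are known this rule costs
$$O\big(g^2s^2/D+ms\cdot gn/z\big)=O(n^2/D),$$
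because $gs=O(n)$ and $z=mD$.

### Correctness

Lemma 5 uses true point counts, so any rectangle returned is $k$-enclosing.

Suppose an optimal rectangle contains the origin. Let its corners be $p^*=(l^*,t^*)$ and $q^*=(r^*,b^*)$. These four numbers are values. Let $L,T,R,B$ be the fine intervals containing them. These intervals form four blocks, one at each corner.

**Case 1: two adjacent corner blocks are heavy.** By symmetry, let them be $(L,T)$ and $(R,T)$. Rule 2 treats the triple $(L,T,R)$ and outputs $p^*$.

The number $i=N((l_1,t_1),(r_1,b^*))$ lies in $[k,k+3s]$. The optimal rectangle has a point on its bottom side, so decreasing $b^*$ decreases this count. Thus $b_i=b^*$, and Rule 2 also outputs $q^*$.

**Case 2: no two adjacent corner blocks are heavy.** Then two opposite corner blocks are light. By symmetry, let them be the NE block $(R,T)$ and the SW block $(L,B)$.

We claim that there is an NW candidate $p\in L\times T$ with
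$$|p|\le|p^*|\qquad\text{and}\qquad N(p,q)=N(p^*,q)\ \text{ for all }q\in R\times B.\tag{8}$$

If $l^*$ or $t^*$ is low, Rule 1 outputs $p^*$ itself. Suppose neither is low. We first check that $R$ is viable for $(L,T)$. Let $l_0,t_0,r_0$ be the bases of $L,T,R$.

- Since $|p^*|+|q^*|\le\lambda$, the number $b=\lambda-l_0-t_0-r_0$ satisfies $b\ge b^*>0$.
- Lowering $l^*,t^*,r^*$ to their bases loses at most $3s$ points. This gives (V1).
- The point on the left side of the optimal rectangle has a value that is not low. So at least $s/D$ points of $P_L$ have $y$-coordinate between $0$ and that of this point. Their $y$-coordinates lie in $[-b^*,t^*]\subseteq[-b,t_1]$. This gives (V2).

Hence $\hat R$ either lies in the core of $(L,T)$ or is one of its ends. In the latter case it is a zone, because $(R,T)$ is light. So $R$ lies in a right zone.

Symmetrically, $B$ lies in a bottom zone, because $t^*$ is not low and $(L,B)$ is light. Lemma 8, applied to the job with these two zones, proves (8).

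The same argument at the SE corner gives a candidate $q\in R\times B$ with $|q|\le|q^*|$ and $N(p^*,q)=N(p^*,q^*)$. Therefore
$$N(p,q)=N(p^*,q)=N(p^*,q^*)=k,\qquad |p|+|q|\le|p^*|+|q^*|.$$

In both cases the candidates include an optimal pair, so Lemma 5 finds an optimal rectangle. This proves Proposition 4 and Theorem 1. ∎

## 6. Area: proof of Theorem 3

This section is independent of Sections 3–5. We restate the recursion of Chan and Har-Peled [6], which spends $O(n^2)$ time on each of its $O(\log n)$ levels. We then show how to descend many levels at once in $O(n^2)$ time.

### The recursion

Number the points by $x$-coordinate and rank them by $y$-coordinate, breaking ties arbitrarily. A *window* is a pair of *positions* $0\le i<j\le n$. It contains the points $i+1,\dots,j$ and has width $x_j-x_{i+1}$.

It suffices to find, for every interval of $y$-ranks, a narrowest window containing exactly $k$ points with ranks in that interval. The answer is then the least of $O(n^2)$ products of width and height.

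Pad the range of $y$-ranks to a power of two. A *node of size $h$* is a pair $(\sigma,\tau)$ of dyadic rank intervals of length $h$, with $\sigma$ equal to or below $\tau$. Its at most four children are the nodes formed by a half of $\sigma$ and a half of $\tau$. Points with ranks in $\sigma\cup\tau$ are *active*. Points with ranks strictly between $\sigma$ and $\tau$ are *inner*.

Each node has a partition of the positions into at most $4h$ intervals, called *classes*. We require that:

- positions $i-1$ and $i$ lie in different classes whenever point $i$ is active;
- a child's partition coarsens its parent's.

The root uses singletons. By default, other nodes cut only at their active points.

The *key* of a window $(i,j)$ at a node is the triple (class of $i$, class of $j$, $d$), where $d$ is the number of inner points in the window. The key is *admissible* if $k-2h\le d\le k$. The node's *table* stores a narrowest window for each admissible key that occurs.

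The root table simply lists all windows. At a leaf, a key determines the number of active and inner points in the window. The key is admissible whenever that number is $k$. So the leaf tables give all the required answers.

On passing to a child of size $h'$, inner points remain inner, and at most $2(h-h')$ active points become inner. Hence a window's key at the parent determines its key at the child, and admissibility at the child implies admissibility at the parent. The child's table is therefore obtained by a *step*: translate the keys, discard the inadmissible ones, and keep a narrowest window for each key.

**Lemma 9.** Fix a node of size $h$, a partition of the positions into $a$ intervals, and an integer $E\ge1$. Over the windows with admissible keys, the triple (interval of $i$, interval of $j$, $\lfloor d/E\rfloor$) takes $O(a^2+ah/E)$ values.

*Proof.* Fix the sum of the indices of the two intervals; there are fewer than $2a$ choices. The at most $a$ interval pairs with this sum are nested, and each window of an outer pair contains each window of an inner pair. So $\lfloor d/E\rfloor$ is nondecreasing outward. It has at most $2h/E+2$ possible values, so this sum accounts for at most $a+2h/E+2$ triples. ∎

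With $E=1$, each table has $O(h^2)$ entries. A level has $O(n^2/h^2)$ nodes, so an ordinary level takes $O(n^2)$ time. Here and below, entries are grouped by radix sorting across a whole level at once.

### Descending $\beta$ levels at once

Let $\beta\ge1$ and $E=8^\beta$, and let $v$ be a node of size $h\ge E$. Group its classes into at most $4h/E$ *runs* of at most $E$ consecutive classes.

For each descendant in the next $\beta$ levels, cut the positions exactly at the run boundaries and at that descendant's active points. A descendant of size $h'\ge h/2^\beta$ then has at most $4h/E+2h'\le4h'$ classes, as required.

Divide the table of $v$ into *tiles* according to (run of $i$, run of $j$, $\lfloor d/E\rfloor$). By Lemma 9 there are $O(h^2/E^2)$ nonempty tiles. Each has at most $E^3$ entries. We perform the $\beta$ levels of steps on each tile separately, producing *partial tables*.

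Two windows with the same key at a descendant have their endpoints in the same two runs. They differ by at most $2E$ points that are active at $v$, so their values of $d$ at $v$ differ by at most $2E$. Hence each descendant key arises from $O(1)$ tiles. It follows that
$$\text{on each of the }\beta\text{ levels, the partial tables have total size }O(h^2).\tag{9}$$
In particular, the last partial tables can be merged into the true tables in $O(h^2)$ time per node $v$.

Within a tile, keys have short encodings. Name each class by its index in its run. Fix a reference window in the tile, and store $d$ as an offset from the reference window's value of $d$ at the same node. This offset has absolute value at most $3E$. So a key takes $O(\beta)$ bits.

For one tile, a step is described by a *script*. The script gives the range of admissible offsets and one list for each of the two runs. Each list has at most $E$ rows of the form (old class, new class, contribution to the offset). The contribution is a signed count of the newly inner points between that class and the reference endpoint. Each row takes $O(\beta)$ bits.

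There are $O(4^\beta)$ descendants. Computing prefix counts for each, and then writing all scripts, takes time
$$O\big(4^\beta h+4^\beta E\cdot h^2/E^2\big)=O(h^2).\tag{10}$$

It remains to execute the scripts in $O(h^2)$ time. Once that is done, every $\beta$ levels cost $O(n^2)$. The final $O(\beta)$ levels, where $h<E$, are processed ordinarily. The total time is then
$$O\big(n^2(\beta+(\log n)/\beta)\big).\tag{11}$$

### (a) Integer coordinates

Take $\beta=\lceil\log^{1/3}n\rceil$. We use word packing, in the style of Chan and Pătraşcu [8].

Sort all widths once by T7, in $O(n^2\log\log n)$ time, and replace them by their ranks. Radix sorting then gives each entry its rank within its tile, which also identifies the entry. A record consisting of a key and this local rank has $O(\beta)$ bits.

Pack $\Theta((\log n)/\beta)$ records into a word. With lookup tables built once in $O(n)$ time, a fixed scan of $M$ records that keeps $O(\beta)$ bits of state takes $O(1+M\beta/\log n)$ time. Sorting records takes $O(\beta)$ scans, by binary radix sort.

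To perform a step on a partial table of $M$ records:

1. Sort the records together with the rows of the first list by old class, placing each row before its records. Apply the rows in one scan.
2. Do the same with the second list.
3. Sort by key and then by rank. Keep the first record of each admissible key.

This takes $O(E+M\beta^2/\log n)$ time. By (9) and (10), all steps below $v$ take $O(h^2+h^2\beta^3/\log n)=O(h^2)$ time. Now (11) gives $O(n^2\log^{2/3}n)$.

### (b) Real coordinates

Take $\beta=\max\{1,\lfloor c\log\log n\rfloor\}$ for a sufficiently small constant $c>0$. Break ties between widths by the window's positions.

A tile's keys and scripts have $E^{O(1)}$ bits in total. For each entry of its last partial tables, they determine the subset of the tile whose narrowest window is needed. This is an instance of T8. By (9), the expected number of width comparisons over all tiles is $O(h^2)$.

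The remaining work of the algorithm in T8 is done by table lookup. Cut it off after $E^K$ steps and then finish by brute force. For a large enough constant $K$, Markov's inequality shows that this adds $O(1)$ expected comparisons per tile.

The entire configuration of this procedure has $E^{O(1)}$ bits, including the tile's description and random bits drawn in advance. For small $c$ and large $n$, this is at most $\frac12\log_2n$ bits. So in $O(n)$ time we can tabulate, for every configuration and comparison outcome, the configuration at the next comparison or output.

After a tile's description has been packed into a word, each comparison and each output takes constant time. All scripts below $v$ are thus executed in $O(h^2)$ expected time. Now (11) gives $O(n^2\log n/\log\log n)$. ∎
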